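\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{A Short Proof of the Achievable Storage-Latency Tradeoff in Cache-Aided Wireless Interference Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the achievability theorem of Xu, Tao, and Liu for interference networks with caches at both ends. The theorem bounds the \emph{normalized delivery time} (NDT) by a linear program, and its difficulty lies in the degrees of freedom (DoF) of the cooperative X-multicast channel. We replace the separate transmission schemes of the original proof by one alignment lemma and two explicit sets of zero-forcing beams. The main simplification is to precode with monomials in a chosen subset of the channel coefficients, instead of monomials in the effective gains left by zero-forcing. No algebraic independence of those gains has to be proved. The argument covers every network size and every feasible pair of cache sizes. The resulting bound is never worse than the original one and is sometimes strictly better.
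\end{abstract}

\begin{IEEEkeywords}
Coded caching, normalized delivery time, X-multicast channel, zero-forcing, interference alignment.
\end{IEEEkeywords}

\section{Introduction}
Content stored at the edge of a wireless network can shorten its later delivery in two ways. Receiver caches allow one coded message to serve several users \cite{MN}. Transmitter caches allow several transmitters to send a message jointly and cancel it where it is not wanted \cite{MNic}. The NDT, introduced in \cite{STS}, measures both effects on one scale.

Networks with caches at both ends have been studied by several groups. The authors of \cite{NMA} used one-shot zero-forcing, and the authors of \cite{HND} used interference alignment without transmitter cooperation. Xu, Tao, and Liu \cite{XTL} combined the two techniques for $N_T$ transmitters and $N_R$ receivers. Their main theorem reduces delivery to a channel in which every $t$ transmitters have a message for every $r+1$ receivers. Their DoF result for this channel was later applied to distributed computing \cite{Wu}. For $r=0$, the authors of \cite{GENE} achieved the per-user DoF $\min\{1,N_T/(N_T+N_R-t)\}$, which improves on \cite{XTL} for $1<t<\min\{N_T,N_R-1\}$ but falls short of it for $1<t=N_R-1$. A further combined bound is stated in \cite{RGT} with the general proof omitted.

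The obstacle to combining the techniques is that the gains left by zero-forcing are minors of one matrix, and so satisfy polynomial relations. In \cite{XTL} this is handled by separate precoder constructions, an iterated elimination argument, and a Jacobian criterion for algebraic independence. The same obstacle arises in recent work on wireless MapReduce \cite{BW}. We know of no shorter proof of the full theorem of \cite{XTL} than the original. The contributions of this paper are as follows.

$\bullet$ \textit{One alignment lemma}: We give three conditions under which a set of beams yields a DoF bound. Relations among the interference gains play no role in them. Two sets of beams then cover all values of $r$ and $t$.

$\bullet$ \textit{A stronger bound}: The first set achieves the per-user DoF
\[
\frac{(r+1)N_T}{(r+1)N_T+(N_R-r-t)^+}.
\]
This one expression dominates all the expressions in \cite{XTL} for $r+t\ne N_R-1$. The second set recovers the value in \cite{XTL} for $r+t=N_R-1$, without asymptotic alignment.

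The cache placement and the reduction to the multicast channel are those of \cite{XTL}, which builds on \cite{MN}. Cofactor beams and auxiliary scaling factors appear in \cite{MNic,XTL}. Monomial precoding is due to Cadambe and Jafar; see \cite{CJ,Jafar}. The passage from independent functions to an invertible matrix is the argument of \cite[Lemma 3]{AEV}. We prove each of these steps where it is needed. The converse in \cite[Theorem 2]{XTL} is a separate result, which we neither use nor reprove.

Section \ref{sec:model} gives the model and Section \ref{sec:main} the results. Sections \ref{sec:place} and \ref{sec:deliver} treat placement and delivery. Section \ref{sec:disc} discusses the scheme, and Section \ref{sec:conc} concludes. The DoF bound is proved in Appendix A.

Notations: $[n]=\{1,\ldots,n\}$, $[0]=\emptyset$, and $(x)^+=\max\{x,0\}$. The matrix $\bH=(h_{qp})$ has rows $\bh_q$, and $\bH_{\cZ,\cT}$ is its submatrix with rows in $\cZ$ and columns in $\cT$. An empty determinant equals $1$. For a set $\cE$ of variables, $\C[\cE]$ is the ring of polynomials in them.

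\section{System Description and Performance Metric}\label{sec:model}
\subsection{System Description}
We use the model of \cite{XTL}. There are $N_T\ge2$ transmitters and $N_R\ge2$ receivers, all with one antenna. In slot $u$, receiver $q$ observes
\[
Y_q(u)=\sum_{p=1}^{N_T}h_{qp}(u)X_p(u)+Z_q(u),
\]
where the noise is i.i.d.\ $\mathcal{CN}(0,1)$. The coefficients $h_{qp}(u)$ are i.i.d.\ over $q,p,u$ with a continuous distribution, and all encoders and decoders are given their realization. Each transmitter has average power at most $P$.

The library holds $L\ge N_R$ independent files $W_1,\ldots,W_L$ of $F$ bits each. Before the demands are known, each transmitter stores at most $\mu_TLF$ bits and each receiver at most $\mu_RLF$ bits, without coding across files. The feasible cache sizes are $0\le\mu_R,\mu_T\le1$ with $\mu_R+N_T\mu_T\ge1$. Receiver $q$ then requests a file $W_{k_q}$. The demands are announced, and each transmitter sends a codeword of length $T$ computed from its own cache. A scheme is feasible if, for every demand and almost every channel realization, the error probability vanishes as $F\to\infty$.

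\subsection{Performance Metric}
\begin{definition}[\cite{STS}]
The NDT of a feasible scheme is
\[
\tau=\lim_{P\to\infty}\limsup_{F\to\infty}\frac{\max T}{F/\log P},
\]
where the maximum is over demands. The infimum of $\tau$ over feasible schemes is denoted by $\tau^*(\mu_R,\mu_T)$.
\end{definition}

\section{Main Results}\label{sec:main}
\subsection{General Results}
\begin{theorem}[Achievable NDT {\cite[Theorem 1]{XTL}}]\label{thm:XTL}
For all $N_T,N_R\ge2$, $L\ge N_R$, and feasible $(\mu_R,\mu_T)$, the NDT $\tau^*(\mu_R,\mu_T)$ is at most the value of the linear program
\begin{align}
\min\quad&\sum_{r=0}^{N_R-1}\sum_{t=1}^{N_T}\binom{N_R-1}{r}\binom{N_T}{t}\frac{a_{r,t}}{d_{r,t}}\label{eq:obj}\\
\text{s.t.}\quad&\sum_{r=0}^{N_R}\sum_{t=1}^{N_T}\binom{N_R}{r}\binom{N_T}{t}a_{r,t}+a_{N_R,0}=1,\label{eq:file}\\
&\sum_{r=1}^{N_R}\sum_{t=1}^{N_T}\binom{N_R-1}{r-1}\binom{N_T}{t}a_{r,t}+a_{N_R,0}\le\mu_R,\label{eq:rx}\\
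&\sum_{r=0}^{N_R}\sum_{t=1}^{N_T}\binom{N_R}{r}\binom{N_T-1}{t-1}a_{r,t}\le\mu_T,\label{eq:tx}
\end{align}
with all variables in $[0,1]$. Here
\begin{equation}\label{eq:d}
d_{r,t}=\begin{cases}
1,&r+t\ge N_R,\\[1mm]
\dfrac{t\binom{N_R-1}{r}\binom{N_T}{t}}{t\binom{N_R-1}{r}\binom{N_T}{t}+1},&r+t=N_R-1,\\[4mm]
\max\Big\{\dfrac{r+t}{N_R},\ \max\limits_{1\le j\le t}\dfrac{A_j}{A_j+B_j}\Big\},&r+t\le N_R-2,
\end{cases}
\end{equation}
where $A_j=j\binom{N_R-1}{r}\binom{N_T}{j}\binom{N_R-r-1}{j-1}$ and $B_j=\binom{N_R-1}{r+1}\binom{N_R-r-2}{j-1}\binom{N_T}{j-1}$.
\end{theorem}

We prove the following stronger statement.

\begin{theorem}[Improved achievable NDT]\label{thm:new}
Theorem \ref{thm:XTL} holds with $d_{r,t}$ replaced by $\delta_{r,t}$, where
\begin{equation}\label{eq:delta}
\frac1{\delta_{r,t}}=1+\frac{(N_R-r-t)^+}{(r+1)\,b_{r,t}},\qquad
b_{r,t}=\begin{cases}\binom{N_R-1}{t-1}\binom{N_T}{t},&r+t=N_R-1,\\ N_T,&\text{otherwise.}\end{cases}
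\end{equation}
Moreover, $\delta_{r,t}\ge d_{r,t}$ for all $0\le r<N_R$ and $1\le t\le N_T$.
\end{theorem}

\subsection{Special Cases}
\subsubsection{No transmitter cooperation or no receiver cache}
For $t=1$, $\delta_{r,t}$ is the DoF of the multicast X-channel in \cite{HND}. For $r=0$ and $t\ne N_R-1$, it is the value in \cite{GENE}.

\subsubsection{Full transmitter cache}
Let $N_T=2$, $N_R=5$, and $(\mu_R,\mu_T)=(1/5,1)$. In Theorem \ref{thm:XTL}, the least cost per unit of file stored at $r$ receivers is $\frac52,\frac43,\frac{13}{20},\frac25,\frac15,0$ for $r=0,\ldots,5$. This sequence is convex and decreasing, and \eqref{eq:rx} limits the mean of $r$ to $1$. The program therefore has value $4/3$. Theorem \ref{thm:new} with $a_{1,2}=1/5$ gives $6/5$.

\section{File Splitting and Cache Placement}\label{sec:place}
Fix any $\{a_{r,t}\}$ satisfying the constraints. Split each file $W_k$ into disjoint subfiles $W_{k,\Phi,\cT}$ of $a_{|\Phi|,|\cT|}F$ bits, where $\Phi\subseteq[N_R]$, $\cT\subseteq[N_T]$, and $\cT=\emptyset$ is allowed only for $\Phi=[N_R]$. As in \cite{XTL}, we ignore the rounding of these lengths. Store $W_{k,\Phi,\cT}$ at the receivers in $\Phi$ and the transmitters in $\cT$. By \eqref{eq:file}, the subfiles make up the whole file. By \eqref{eq:rx} and \eqref{eq:tx}, they fit in the receiver and transmitter caches.

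\section{Delivery Scheme and Caching Optimization}\label{sec:deliver}
\subsection{Delivery of the Subfiles of Size $a_{r,t}F$}
Fix any demand, and fix $0\le r<N_R$ and $1\le t\le N_T$. For each set $\cR$ of $r+1$ receivers and each set $\cT$ of $t$ transmitters, form the message
\[
M_{\cR,\cT}=\bigoplus_{q\in\cR}W_{k_q,\cR\setminus\{q\},\cT}.
\]
Every transmitter in $\cT$ can compute it. A receiver $q\in\cR$ stores all summands but its own, so it recovers that summand from $M_{\cR,\cT}$. Every subfile that $q$ lacks is recovered in this way for some $(r,t)$.

\begin{definition}[\cite{XTL}]
The \emph{cooperative X-multicast channel} with parameters $(r,t)$ has one message for each such pair $(\cR,\cT)$, known to the transmitters in $\cT$ and wanted by the receivers in $\cR$. A \emph{per-user DoF} $d$ is achievable if, for every $d'<d$ and all large $P$, messages of equal length can be delivered reliably so that each receiver obtains $d'\log P$ wanted bits per slot.
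\end{definition}

\begin{lemma}\label{lem:dof}
The cooperative X-multicast channel with parameters $(r,t)$ achieves the per-user DoF $\delta_{r,t}$.
\end{lemma}

The proof is in Appendix A. The idea is to send $b_{r,t}$ beams that cause no interference within a set of $\min\{r+t,N_R\}$ receivers. Together they occupy $(r+1)b_{r,t}$ useful dimensions within that set, and one dimension at each receiver outside it. Symmetrizing over the nodes gives \eqref{eq:delta}.

\subsection{Optimization of Splitting Ratios}
Each receiver wants $\binom{N_R-1}{r}\binom{N_T}{t}$ messages of $a_{r,t}F$ bits. Serve the pairs $(r,t)$ one after another. By Lemma \ref{lem:dof}, the total NDT can be made arbitrarily close to \eqref{eq:obj} with $\delta_{r,t}$ in place of $d_{r,t}$. Minimizing over $\{a_{r,t}\}$ proves the first part of Theorem \ref{thm:new}.

It remains to compare \eqref{eq:delta} with \eqref{eq:d}. For $r+t\ge N_R$, both values are $1$. For $r+t=N_R-1$, they agree because $(r+1)\binom{r+t}{t-1}=t\binom{r+t}{r}$. For $r+t\le N_R-2$, the reciprocals of the candidates in \eqref{eq:d} are
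\[
1+\frac{N_R-r-t}{r+t}\qquad\text{and}\qquad 1+\frac{B_j}{A_j}=1+\frac{N_R-r-j}{(r+1)(N_T-j+1)},\quad 1\le j\le t.
\]
Each is at least $1+\frac{N_R-r-t}{(r+1)N_T}=1/\delta_{r,t}$, since $r+t\le(r+1)N_T$ and $1\le j\le t$. This proves Theorem \ref{thm:new}, and with it Theorem \ref{thm:XTL}.

\section{Discussion on the Achievable Scheme}\label{sec:disc}
\subsection{On the Choice of Monomials}
The monomials in \cite{XTL} are formed from the effective gains. Counting and separating them requires control of the relations among those gains. Our monomials are formed from channel coefficients, which satisfy no relations. Multiplication by an interference gain only raises the degree by a constant, and this costs nothing asymptotically. The coefficients left out of the monomials are what allow a receiver to separate its wanted beams.

\subsection{On the Differences with \cite{XTL} and \cite{GENE}}
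In \cite{XTL}, the case $r+t\le N_R-2$ needs a time-sharing scheme, separate constructions for $t<N_T$ and $t=N_T$, and a reduction to smaller $t$. The case $r+t\ge N_R$ needs another construction. Our first set of beams replaces all of these. The comparison above shows that it is strictly better when $t\ge2$, $r+t\le N_R-2$, and $(r,t)\ne(0,N_T)$. It extends the DoF of \cite{GENE} from unicast to multicast messages.

For $r+t=N_R-1$, each beam interferes at one receiver only, and we scale its gain there to $1$. This is the principle behind perfect alignment in the two-receiver X channel \cite{CJ}. The wanted gains then have distinct irreducible denominators, which replaces the elimination argument of \cite{XTL}.

\section{Conclusions}\label{sec:conc}
We have derived the achievable NDT of \cite{XTL}, for all network and cache sizes, from one alignment lemma and two sets of beams. The same proof improves the bound in part of the parameter range. We do not claim that the improved bound is optimal in general.

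\section*{Appendix A: Proof of Lemma \ref{lem:dof}}
\setcounter{subsection}{0}
We treat the entries of $\bH$ as variables. A \emph{beam} for the message $M_{\cR,\cT}$ is a column $\bv$ of $N_T$ rational functions of $\bH$ that is zero outside $\cT$. The receivers in $\cR$ \emph{want} the beam, and its \emph{gain} at receiver $q$ is $\bh_q\bv$.

\subsection{An Alignment Lemma}
\begin{lemma}\label{lem:align}
Let $\cJ$ be a set of receivers and $\cE$ a set of entries of $\bH$. Suppose that $b\ge1$ beams, wanted only by receivers in $\cJ$, satisfy the following conditions.
\begin{enumerate}
\item[(C1)] At each $q\in\cJ$, every unwanted beam has gain $0$.
\item[(C2)] At each $q\notin\cJ$, every gain belongs to $\C[\cE]$.
\item[(C3)] At each $q\in\cJ$, the gains of the wanted beams are linearly independent over $\C[\cE]$.
\end{enumerate}
Then the per-user DoF $\dfrac{(r+1)b}{(r+1)b+N_R-|\cJ|}$ is achievable.
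\end{lemma}

\begin{proof}
\emph{Precoding.} Relabeling the receivers and transmitters, and the entries of $\bH$ with them, preserves (C1)--(C3). For each of the $N_R!\,N_T!$ relabelings $\sigma$, take a copy $\cJ_\sigma,\cE_\sigma,\bv_{\sigma,1},\ldots,\bv_{\sigma,b}$ of the given data. By symmetry, all messages get the same number of beams. With $\lambda=(N_R-1)!\,N_T!$, each receiver wants $\lambda(r+1)b$ beams and lies outside $\cJ_\sigma$ for $\lambda(N_R-|\cJ|)$ copies.

Let $\cM_\sigma(n)$ be the set of monomials in $\cE_\sigma$ of total degree at most $n$. It has $D_n=\binom{n+|\cE|}{n}$ elements. Introduce a new variable $\alpha_\sigma$ for each copy, and transmit the vector
\begin{equation}\label{eq:X}
\mathbf X=\sum_\sigma\alpha_\sigma\sum_{i=1}^b\sum_{m\in\cM_\sigma(n)}m\,\bv_{\sigma,i}\,x_{\sigma,i,m}.
\end{equation}
Here $x_{\sigma,i,m}$ is a symbol carrying its own part of the message of $\bv_{\sigma,i}$. Each transmitter needs only messages that it knows.

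Let $c\ge0$ bound the degrees of the gains in (C2). By (C1) and (C2), the noiseless output $\bh_q\mathbf X$ is a linear combination of the functions
\begin{align}
&\alpha_\sigma\,m\,\bh_q\bv_{\sigma,i},&&q\text{ wants }\bv_{\sigma,i},\quad m\in\cM_\sigma(n),\label{eq:want}\\
&\alpha_\sigma\,m,&&q\notin\cJ_\sigma,\quad m\in\cM_\sigma(n+c).\label{eq:int}
\end{align}
The coefficients of \eqref{eq:want} are the wanted symbols. Those of \eqref{eq:int} are combinations of unwanted symbols with constant weights. The number of functions is
\[
S=\lambda\big[(r+1)b\,D_n+(N_R-|\cJ|)D_{n+c}\big].
\]
They are linearly independent over $\C$. Indeed, the variables $\alpha_\sigma$ separate the copies. Within a copy, independence follows from (C3) if $q\in\cJ_\sigma$, and from the distinctness of the monomials otherwise.

\emph{Decoding.} Send the same symbols in a block of $S$ slots, evaluating \eqref{eq:X} at $\bH(u)$ and at independent Gaussian values $\alpha_\sigma(u)$ in slot $u$. Receiver $q$ sees an $S\times S$ linear system whose rows are the values of the $S$ functions at $S$ independent points. As the functions are linearly independent, their value vectors span $\C^S$, so some $S$ points give a nonzero determinant. The determinant is thus a nonzero rational function of independent continuous random variables. It is therefore defined and nonzero almost surely. By Fubini's theorem, we can fix the values $\alpha_\sigma(u)$ once, for use in every block, so that all $N_R$ systems are invertible for almost every channel. Each receiver then solves for its $\lambda(r+1)bD_n$ wanted symbols.

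\emph{Noise and power.} Fix $\varepsilon>0$. Call a block \emph{good} if all coefficients of the symbols in \eqref{eq:X}, and all entries of the $N_R$ inverse matrices, have modulus at most $B$. Choose $B$, independently of $P$, so that a block is good with probability greater than $1-\varepsilon$. Transmit only in good blocks. By the strong law of large numbers, their fraction eventually exceeds $1-\varepsilon$ for almost every channel realization.

In a good block, each wanted symbol is recovered in Gaussian noise of variance at most $SB^2$, which the receiver may raise to exactly $SB^2$. A sufficiently small constant multiple of $P$ as symbol power meets the power constraint. A Gaussian channel code for each index $(\sigma,i,m)$ then delivers $\log P-O(1)$ bits per good block to all $r+1$ receivers that want it. The per-user DoF is therefore at least $(1-\varepsilon)\lambda(r+1)bD_n/S$. Let $\varepsilon\to0$ and then $n\to\infty$. Since $D_{n+c}/D_n\to1$, the lemma follows.
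\end{proof}

Both applications use the usual zero-forcing vectors. For a set $\cZ$ of receivers and a set $\cT$ of $|\cZ|+1$ transmitters, define the column $\bv_{\cZ,\cT}$ by
\[
\mathbf x\,\bv_{\cZ,\cT}=\det\begin{pmatrix}\bH_{\cZ,\cT}\\ \mathbf x_{\cT}\end{pmatrix}\quad\text{for all row vectors }\mathbf x.
\]
It is zero outside $\cT$, and its entries are polynomials in the entries of $\bH_{\cZ,\cT}$. Its gain is $0$ at $q\in\cZ$ and $\pm\det\bH_{\cZ\cup\{q\},\cT}$ at $q\notin\cZ$.

\subsection{$r+t\ne N_R-1$}
Put $s=\min\{t,N_R-r\}\ge1$ and $\cJ=[r+s]$. Take the $N_T$ beams $\bv_p=\bv_{\cZ_p,\cT_p}$, where
\[
(\cZ_p,\cT_p)=\begin{cases}([s]\setminus\{p\},\ [s]),&1\le p\le s,\\ ([s-1],\ [s-1]\cup\{p\}),&s<p\le N_T.\end{cases}
\]
Assign $\bv_p$ to a message for the $r+1$ receivers in $\cJ\setminus\cZ_p$ from any $t$ transmitters that include $\cT_p$. Let $\cE$ consist of all entries of $\bH$ \emph{except}
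\[
h_{sp}\ \ (p>s)\qquad\text{and the rows}\qquad\bh_{s+1},\ldots,\bh_{s+r}.
\]
Condition (C1) holds by construction. The beams and the rows outside $\cJ$ involve only $\cE$, which gives (C2). For (C3), suppose that $\sum_p\gamma_p\,\bh_q\bv_p=0$, where $\gamma_p\in\C[\cE]$ and the sum is over the beams wanted by $q$.

\begin{itemize}
\item A receiver $q<s$ wants only $\bv_q$. Its gain is $\pm\det\bH_{[s],[s]}\ne0$, so $\gamma_q=0$.

\item Receiver $q=s$ wants the beams with $p\ge s$. For $p>s$, the variable $h_{sp}$ occurs only in the $p$th term, with coefficient $\gamma_p\det\bH_{[s-1],[s-1]}$. Hence $\gamma_p=0$. What remains is $\gamma_s\det\bH_{[s],[s]}=0$, so $\gamma_s=0$.

\item A receiver $q$ with $s<q\le s+r$ wants all the beams. No entry of $\bh_q$ occurs in any $\gamma_p$ or $\bv_p$, so $\sum_p\gamma_p\bv_p=\mathbf0$. Multiply this by $\bh_1,\ldots,\bh_s$ in turn. By (C1) and the first two cases, all $\gamma_p$ vanish.
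\end{itemize}
Lemma \ref{lem:align} applies with $b=N_T$ and $N_R-|\cJ|=(N_R-r-t)^+$, and gives $\delta_{r,t}$.

\subsection{$r+t=N_R-1$}
Put $\cJ=[N_R-1]$ and $\cE=\emptyset$, so that $\C[\cE]=\C$. For every $\cZ\subseteq\cJ$ of size $t-1$ and every $\cT\subseteq[N_T]$ of size $t$, assign to $M_{\cJ\setminus\cZ,\cT}$ the beam
\[
\frac{\bv_{\cZ,\cT}}{\det\bH_{\cZ\cup\{N_R\},\cT}}.
\]
There are $b=\binom{N_R-1}{t-1}\binom{N_T}{t}$ beams. Condition (C1) holds by construction, and (C2) holds because every gain at receiver $N_R$ is $1$. The wanted gains at $q\in\cJ$ are
\begin{equation}\label{eq:ratio}
\pm\frac{\det\bH_{\cZ\cup\{q\},\cT}}{\det\bH_{\cZ\cup\{N_R\},\cT}},\qquad q\notin\cZ.
\end{equation}

Recall that a determinant of distinct variables is irreducible. Indeed, it has degree one in each row and each column, so in a factorization each row and each column occurs in exactly one factor. Every row shares a variable with every column, so this factor is the same for all of them.

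The denominators in \eqref{eq:ratio} are distinct minors, and none of them is a numerator. Distinct minors involve different sets of variables, so they are not proportional. Now take a linear relation among \eqref{eq:ratio} with complex coefficients and clear denominators. Fix one term, with coefficient $\gamma$ and denominator $\Delta$. All other terms become multiples of $\Delta$. Hence $\Delta$ divides $\gamma$ times a product of minors different from $\Delta$. By unique factorization, $\gamma=0$. This proves (C3).

Lemma \ref{lem:align} applies with $N_R-|\cJ|=1$ and again gives $\delta_{r,t}$. This completes the proof of Lemma \ref{lem:dof}.\hfill$\square$

\end{document}
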